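\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{ictheorem}{Theorem (Interval chains)}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\title{Exact Hadwiger--Debrunner Numbers for Unions of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Alon and Kalai showed in 1995 that the $(p,q)$-theorem extends to sets
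in $\RR^d$ that are unions of $s$ convex sets. We determine the optimal
number of piercing points in their theorem, for all fixed $d\ge2$ and
$s$, when $p$ is large and $q$ exceeds a power of $p$ with exponent
less than one. In the plane the answer is $p-q+2s-1$, whenever
$q\ge p^{1/3+\eps}$. In general it is $p-q+\kappa_d(s)$, where
$\kappa_d(s)$ is defined by a coloring problem on a line. The additive
term was previously known only to lie between $d(s-1)+1$ and a
superlinear power of $sp/q$.

We also find the growth of $\kappa_d(s)$ in every dimension. It is
barely superlinear for $d\ge3$; in particular
$\kappa_3(s)=\Theta(s\,\alpha(s))$, where $\alpha$ is the inverse
Ackermann function.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\F$ be a finite family of at least $p$ nonempty sets, with
repetitions allowed. We call it a \emph{$(p,q)$-family} if any $p$ of
its members include $q$ that share a point, and we write $\tau(\F)$ for
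the least number of points needed to pierce all its members. By the
theorem of Alon and Kleitman \cite{AK92}, $\tau$ is bounded on
$(p,q)$-families of convex sets in $\RR^d$ when $p\ge q\ge d+1$. Its
maximum is the Hadwiger--Debrunner number $\HD_d(p,q)$. This number is
always at least $p-q+1$, with equality for $q>(d-1)p/d+1$ \cite{HD57}.

\paragraph{The exact range for convex sets.}
Let $f_d(\eps)$ be the least integer such that, for every finite
multiset $X$ in $\RR^d$, some $f_d(\eps)$ points pierce all convex sets
containing at least $\eps|X|$ points of $X$. Such points form a
\emph{weak $\eps$-net}. Rubin \cite{RubinPlane,RubinHigher} showed that
\begin{equation}\label{eq:rubin}
 f_d(\eps)=O_{d,r}(\eps^{-r})\qquad\text{for every }r>\rho_d,
\end{equation}
where $\rho_2=3/2$, $\rho_3=2.558$, $\rho_4=3.48$, and
$\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\ge5$.

Keller, Smorodinsky, and Tardos \cite{KST18} combined weak nets with a
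combinatorial dichotomy to obtain $\HD_d(p,q)\le p-q+2$ for
$q\ge p^{1-1/d+\eta}$ and large $p$. Keller \cite{Keller26} recently
removed the last point, proving that for every $\eta>0$ and large $p$,
\begin{equation}\label{eq:keller}
 \HD_d(p,q)=p-q+1\qquad\text{when }q\ge p^{1-1/\rho_d+\eta}.
\end{equation}
Her proof reduces to a family made of $p-q$ disjoint sets and two
intersecting subfamilies. A theorem of Kaiser and Rabinovich
\cite{KR99} then shows that one of the two subfamilies can be
\emph{absorbed}: the points that must be spent on the disjoint sets can
be positioned to pierce it at no further cost.

\paragraph{Unions of convex sets.}
A set is \emph{$s$-convex} if it is a union of at most $s$ convex sets.
For $s\ge2$ these sets have no Helly number. Nevertheless, Alon and
Kalai \cite{AK95} proved that the largest piercing number
$\HD_d^{(s)}(p,q)$ of a $(p,q)$-family of $s$-convex sets in $\RR^d$ is
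finite for all $p\ge q\ge d+1$.

The best previous estimates for large $q$ are due to Keller and
Smorodinsky \cite[Theorems~1.2 and~1.10]{KS26}. For all
$p\ge q\ge d+1$ they proved\footnote{Take many points in general
position, and consider all unions of $s$ hulls of subsets that together
omit at most $d(s-1)$ of the points. Any $q$ such unions intersect. Given
$d(s-1)$ piercing points, some hyperplane contains at least $d$ of them
(or all of them) and has none on one of its open sides. Use the points
on that side as the first subset, and continue inside the other open
side. After $s-1$ steps no piercing point remains, so one of the unions
is missed. Finally, add $p-q$ distant singletons.}
\begin{equation}\label{eq:KSlower}
 \HD_d^{(s)}(p,q)\ge p-q+d(s-1)+1,
\end{equation}
and for $d\ge2$, $r>\rho_d$, and $p>q\ge C_d\log(esp)$ they proved
\begin{equation}\label{eq:KSupper}
 \HD_d^{(s)}(p,q)\le p-q+1+
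 O_{d,r}\!\left(\Bigl(\frac{sp}{q}\log\frac{esp}{q}\Bigr)^{r}\right).
\end{equation}
On the line they obtained much more: for fixed $s$ and large $q$, the
additive term takes one of two consecutive values
\cite[Theorem~1.7]{KS26}. For $d\ge2$ the additive term was left
undetermined. As they point out, the final step of \cite{KST18} rests on
the Hadwiger--Debrunner theorem, which has no direct analogue for
unions. Even in the plane and with $q$ close to $p$, the bounds on this
term are $2s-1$ and $s^{3/2+o(1)}$. To our knowledge, no value of
$\HD_d^{(s)}(p,q)$ with $d,s\ge2$ has been determined.

\subsection{Our results}

We show that the additive term is the answer to a coloring problem. A
\emph{$d$-cut} of a finite linearly ordered set $V$ is a partition of
$V$ into $d+1$ nonempty intervals $I_0<\cdots<I_d$. It \emph{stabs} a
subset of $V$ if that subset meets every $I_j$. A collection of $d$-cuts
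of $V$ is \emph{$s$-forcing} if, in every coloring of $V$ with $s$
colors, one of the cuts stabs a color class. Let $\kappa_d(s)$ be the
least size of an $s$-forcing collection, over all choices of $V$. It is
finite, since the collection of all $d$-cuts of a $(ds+1)$-element set
is $s$-forcing.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $s\ge1$, and $\eta>0$. If $p\ge p_0(d,s,\eta)$ and
$p\ge q\ge p^{1-1/\rho_d+\eta}$, then
\begin{equation}\label{eq:main}
 \boxed{\HD_d^{(s)}(p,q)=p-q+\kappa_d(s).}
\end{equation}
\end{theorem}

Since $\kappa_d(1)=1$, the case $s=1$ is (\ref{eq:keller}). Our proof is
built on Keller's absorption idea. For unions, one point in each
disjoint set need not absorb a whole subfamily. We show in
Section~\ref{sec:absorb} that these points can still absorb \emph{one
convex piece of every member}. What is left behaves like a family of
$(s-1)$-convex sets, and this saves the required point. In place of
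Helly's theorem we use a version for measures of P\'or's universality
theorem for vector sequences \cite{Por18}.

The second theorem evaluates the additive term. Here $\alpha$ is the
inverse Ackermann function.

\begin{theorem}\label{thm:kappa}
The numbers $\kappa_d(s)$ satisfy the following.
\begin{enumerate}
\item $\kappa_2(s)=2s-1$ for every $s\ge1$, and $\kappa_d(2)=d+1$ for
every $d\ge2$.
\item $\kappa_3(s)=\Theta(s\,\alpha(s))$.
\item For fixed $d\ge4$ and $t=\lfloor d/2\rfloor-1$, as $s\to\infty$,
\[
 \kappa_d(s)=
 \begin{cases}
 s\cdot2^{(1+o(1))\,\alpha(s)^t/t!},&d\text{ even},\\
 s\cdot2^{(1+o(1))\,\alpha(s)^t\log_2\alpha(s)/t!},&d\text{ odd}.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

In particular, $\HD_2^{(s)}(p,q)=p-q+2s-1$ for $q\ge p^{1/3+\eta}$ and
large $p$. So in the range of Theorem~\ref{thm:main}, the lower bound
(\ref{eq:KSlower}) is exact in the plane and for unions of two convex
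sets, but its linear dependence on $s$ is not the truth in any dimension
$d\ge3$. Better weak nets alone could not have given the near-linear
upper bound, since $f_d(1/s)=\Omega(s^{3/2})$ for $d\ge3$ by a result of
Bhore, Browne, and Zheng \cite{BBZ26}.

\paragraph{The range of $q$.}
The proof of Theorem~\ref{thm:main} works with $\rho_d$ replaced by any
$r\ge1$ for which $f_d(\eps)=O(\eps^{-r})$. This dependence is
necessary, for the same reason as in the convex case. Indeed,
$\HD_d^{(s)}(p,q)\ge\HD_d(p,q)\ge f_d(q/p)$ by
\cite[Lemma~3]{Keller26}. If (\ref{eq:main}) holds at
$q=\lceil p^a\rceil$ for some $0<a<1$ and all large $p$, then
$f_d(\lceil p^a\rceil/p)\le p$ for large $p$, and hence
$f_d(\eps)=O(\eps^{-1/(1-a)})$. The optimal exponent of the exact range
is therefore the same for every $s$. The constant $p_0$ comes from
Ramsey's theorem and is very large.

\paragraph{Organization.}
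Sections~\ref{sec:main} and~\ref{sec:kappa} contain the proofs of the
two theorems. The version of P\'or's theorem that we need is stated in
Section~\ref{sec:cuts} and proved in Appendix~\ref{sec:clusters}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All families below are finite and consist of nonempty $s$-convex sets
in $\RR^d$. We may assume that each member is given as a union of
exactly $s$ nonempty compact convex sets, its \emph{pieces}. To arrange
this, choose a common point for each intersecting subfamily, shrink each
piece to the hull of the chosen points in it, and replace empty pieces
by copies of nonempty ones. The same subfamilies intersect before and
after. A \emph{measure} always means a finitely supported probability
measure, and $[N]=\{1,\ldots,N\}$.

We will often restrict cuts to a subset $V'\subseteq V$. A cut that
stabs $V'$ induces a cut of $V'$, which stabs the same subsets of $V'$.
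Any other cut stabs no subset of $V'$ and is discarded.

\subsection{Passing from measures to cuts}\label{sec:cuts}

The geometric input is that every measure contains a sequence of
clusters on which each cut is realized by a single point.

\begin{lemma}\label{lem:clusters}
For all $d\ge0$ and $N\ge1$ there is $\delta=\delta(d,N)>0$ such that
every measure $\mu$ on $\RR^d$ admits sets $Y_1,\ldots,Y_N$, not
necessarily disjoint, with $\mu(Y_i)\ge\delta$ and the following
property. For every $d$-cut $I_0<\cdots<I_d$ of $[N]$, some point lies
in all the convex sets that meet $\bigcup_{i\in I_j}Y_i$ for every $j$.
\end{lemma}

Its consequence below will play the role of Helly's theorem.

\begin{lemma}\label{lem:heavy}
For all $d,s\ge1$ there are $N$ and $\delta>0$ such that every measure
$\mu$ on $\RR^d$ admits sets $Y_1,\ldots,Y_N$ with $\mu(Y_i)\ge\delta$,
and at most $\kappa_d(s)$ points that pierce every $s$-convex set
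meeting all the $Y_i$. In particular, with
$\eps_0=\eps_0(d,s)=\delta/2$, these points pierce every $s$-convex set
$A$ with $\mu(A)\ge1-\eps_0$.
\end{lemma}
\begin{proof}
Take an $s$-forcing collection of $\kappa_d(s)$ cuts of some $[N]$, and
apply Lemma~\ref{lem:clusters} to obtain the $Y_i$ and one point for each
cut. If $A$ meets every $Y_i$, color $i$ by a piece of $A$ that meets
$Y_i$. Some cut stabs a color class, and the corresponding piece
contains the point of that cut.
\end{proof}

Conversely, on a rapidly growing part of the moment curve a point is
worth no more than a cut. This gives the lower bound in
Theorem~\ref{thm:main}. The point set is a variant of the stretched
diagonal, which Bukh, Matou\v{s}ek, and Nivasch \cite{BMN11} used in a
similar way for weak nets.

\begin{proposition}\label{prop:lower}
For all $p\ge q\ge d+1$, we have $\HD_d^{(s)}(p,q)\ge p-q+\kappa_d(s)$.
\end{proposition}
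\begin{proof}
Put $\kappa=\kappa_d(s)$, $n=2d\kappa q+1$, and
$\gamma(i)=(3^i,3^{2i},\ldots,3^{di})$. Let $\G$ consist of the sets
\[
 \conv\gamma(X_1)\cup\cdots\cup\conv\gamma(X_s),
\]
where $X_1,\ldots,X_s\subseteq[n]$ together omit at most $2d\kappa$
elements of $[n]$. Any $q$ members of $\G$ share a point $\gamma(i)$. We
claim that $\tau(\G)\ge\kappa$. The proposition then follows by
repeating members until $|\G|\ge q$ and adding $p-q$ distinct singletons
outside $\bigcup\G$.

Let $Z$ be a set of fewer than $\kappa$ points. We may assume that all
their coordinates are positive, as other points lie in no member of
$\G$. For $z\in Z$, put $z_0=1$ and
\[
 a_j(z)=\log_3(z_j/z_{j-1})\quad(1\le j\le d),\qquad
 a_0(z)=-\infty,\qquad a_{d+1}(z)=+\infty.
\]
Let $V$ consist of those $i\in[n]$ at distance at least $1$ from all the
numbers $a_j(z)$. It omits at most $2d\kappa$ elements. Put
$I_j(z)=\{i\in V:a_j(z)<i<a_{j+1}(z)\}$ for $0\le j\le d$. When these
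$d+1$ sets are nonempty, they form a $d$-cut of $V$. Fewer than $\kappa$
cuts arise, so $V$ has an $s$-coloring in which none of them stabs a
class.

Let $X$ be a nonempty class and let $z\in Z$. Whether or not $z$ defines
a cut, $X$ misses some $I_j(z)$. Put $u_l(i)=3^{li}/z_l$ for
$0\le l\le d$, and $u_{-1}=u_{d+1}=0$. Each $i\in X$ satisfies
$i\le a_j(z)-1$ or $i\ge a_{j+1}(z)+1$. Since
$u_l(i)/u_{l-1}(i)=3^{i-a_l(z)}$ for $1\le l\le d$, in both cases
\[
 u_j(i)\le\tfrac13\bigl(u_{j-1}(i)+u_{j+1}(i)\bigr).
\]
If $z$ were a convex combination of the points $\gamma(i)$, $i\in X$,
then each of $u_0,\ldots,u_d$ would have average $1$ with the same
coefficients, giving $1\le2/3$. Thus the member of $\G$ formed from the
color classes misses $Z$.
\end{proof}

\subsection{Absorbing one convex piece}\label{sec:absorb}

We first check that losing a piece saves at least one point. Set
$\kappa_d(0)=0$.

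\begin{lemma}\label{lem:monotone}
For every $s\ge1$, we have $\kappa_d(s-1)\le\kappa_d(s)-1$.
\end{lemma}
\begin{proof}
This is clear for $s=1$. For $s\ge2$, take a smallest $s$-forcing
collection, on a set $V$, and choose a cut in it whose last interval
$V'$ is largest. The set $V\setminus V'$ misses the last interval of
every cut, so it is not stabbed. Giving it a color of its own shows that
the restriction of the collection to $V'$ is $(s-1)$-forcing. The chosen
cut is discarded in this restriction.
\end{proof}

In the next lemma, piercing the $D_i$ separately and applying
Lemma~\ref{lem:heavy} to $\G$ would cost $\lambda+\kappa_d(s)$ points.
The saving of one point is the counterpart of \cite[Lemma~2]{Keller26}.

\begin{lemma}[Absorption]\label{lem:absorb}
There is $\eps_1=\eps_1(d,s)\in(0,1)$ with the following property. Let
$D_1,\ldots,D_\lambda$ be pairwise disjoint $s$-convex sets, let $\mu$
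be a measure supported on their union, and let $\G$ be a family with
$\mu(A)\ge1-\eps_1$ for all $A\in\G$. Then
\[
 \tau(\G\cup\{D_1,\ldots,D_\lambda\})\le\lambda+\kappa_d(s)-1.
\]
\end{lemma}
\begin{proof}
Let $N,\delta$ be the constants of Lemma~\ref{lem:heavy} for
$(s-1)$-convex sets, with $N=\delta=1$ if $s=1$. Put
\[
 \theta=\frac{\delta}{5N^2},\qquad
 \eps_1=\frac{\theta\,\eps_0(d,s)}{s(d+1)}.
\]
Let $D_i'$ be a piece of $D_i$ of largest measure. The union of the
$D_i'$ has measure at least $1/s$. Condition $\mu$ on this union to
obtain $\nu$. Then $\nu(A)\ge1-s\eps_1$ for all $A\in\G$.

Suppose that $\nu(D_i')\ge\theta$ for some $i$. After conditioning on
$D_i'$, every member of $\G\cup\{D_i\}$ has measure at least
$1-s\eps_1/\theta\ge1-\eps_0$. Lemma~\ref{lem:heavy} pierces this family
with $\kappa_d(s)$ points, and $\lambda-1$ more points finish the proof.
So assume that $\nu(D_i')<\theta$ for every $i$.

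Apply Lemma~\ref{lem:heavy} to $\nu$ with $s-1$ in place of $s$,
obtaining $Y_1,\ldots,Y_N$ and a set $Z$ of at most $\kappa_d(s-1)$
points. (If $s=1$, take $Y_1=\RR^d$ and $Z=\varnothing$.) We claim that
there is a partition $[\lambda]=J_1\,\dot\cup\cdots\dot\cup\,J_N$ with
\begin{equation}\label{eq:share}
 \sum_{i\in J_j}\nu(Y_j\cap D_i')\ge\frac{\delta}{2N}
 \qquad\text{for every }j.
\end{equation}
Assign each $i$ to a uniformly random part, independently. The sum in
(\ref{eq:share}) has mean $\nu(Y_j)/N\ge\delta/N$, and its variance is at
most $\theta$ times its mean. By Chebyshev's inequality, it falls below
half its mean with probability at most $4\theta N/\delta<1/N$. The claim
follows.

We now choose a point $x_i\in D_i'$ for each $i\in J_j$. If
$\nu(Y_j\cap D_i')=0$, any choice will do. Otherwise, let $x_i$ be a
centerpoint of the restriction of $\nu$ to $Y_j\cap D_i'$, that is, a
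point of every convex set that has more than a $d/(d+1)$ fraction of its
mass. Such a point exists by Helly's theorem, and it lies in the convex
set $D_i'$.

Let $A=K_1\cup\cdots\cup K_s$ be a member of $\G$ containing none of the
$x_i$. Then $K_s$ misses at least a $1/(d+1)$ fraction of the mass of
$Y_j\cap D_i'$, for every $i\in J_j$. The $D_i'$ are disjoint, so
(\ref{eq:share}) gives
\[
 \nu(Y_j\setminus K_s)\ge\frac{\delta}{2N(d+1)}>s\eps_1
 \ge\nu(\RR^d\setminus A).
\]
Hence $K_1\cup\cdots\cup K_{s-1}$ meets every $Y_j$. This is impossible
for $s=1$, and for $s\ge2$ it implies that $A$ meets $Z$. Thus $Z$ and
the $x_i$ pierce all the sets, and Lemma~\ref{lem:monotone} gives the
required count.
\end{proof}

For a family $S$, let $\omega(S)$ be the largest number of members with
a common point. A point contained in $\omega(S)$ members is a
\emph{deepest point} of $S$. Define the \emph{deficiency} of $S$ by
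$\df(S)=|S|-\omega(S)$. For disjoint subfamilies $S$ and $B$,
\begin{equation}\label{eq:def}
 \tau(S)\le\df(S)+1,\qquad \df(S\cup B)\ge\df(S)+\df(B).
\end{equation}
The next proof uses the three-part decomposition from
\cite[Proposition~1]{Keller26}.

\begin{proposition}\label{prop:transfer}
Let $S\subseteq\F$, and let $\mu$ be a measure supported on deepest
points of $S$. If $\mu(A)\ge1-\eps_0\eps_1$ for every
$A\in\F\setminus S$, then $\tau(\F)\le\df(S)+\kappa_d(s)$.
\end{proposition}
\begin{proof}
Write $\F=\D\,\dot\cup\,\C\,\dot\cup\,\R$, where $\C$ is a largest
intersecting subfamily of $S$, $\D=S\setminus\C$, and
$\R=\F\setminus S$. Then $|\D|=\df(S)$, and
$\tau(\R)\le\kappa_d(s)$ by Lemma~\ref{lem:heavy}. If two members of
$\D$ meet, then $\tau(S)\le(|\D|-1)+1$ and we are done. If all members
of $\C$ have measure at least $1-\eps_0$, then
$\tau(\C\cup\R)\le\kappa_d(s)$ and we are again done.

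So assume that $\D$ is pairwise disjoint and that $\mu(C_0)<1-\eps_0$
for some $C_0\in\C$. A deepest point of $S$ lies in $|\C|$ members of
$S$, at most one of which belongs to $\D$. If it is outside $C_0$, it
must therefore lie in a member of $\D$ and in all the members of
$\C\setminus\{C_0\}$.

Condition $\mu$ on the complement of $C_0$. The resulting measure is
supported on $\bigcup\D$. It gives mass $1$ to each member of
$\C\setminus\{C_0\}$ and mass at least $1-\eps_1$ to each member of
$\R$. By Lemma~\ref{lem:absorb}, $\F\setminus\{C_0\}$ is pierced by
$|\D|+\kappa_d(s)-1$ points. One more point pierces $C_0$.
\end{proof}

\subsection{The dichotomy}

To find the subfamily $S$, we increase its deficiency while keeping
$\omega(S)$ below $q$. This takes the place of the recursion on the
parameters in \cite{KST18,Keller26}.

A \emph{vertex} of a family is the lexicographic minimum of a nonempty
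intersection of $d$ pieces of its members, with repetitions allowed. The
lexicographic minimum of any nonempty finite intersection of compact
convex sets is already determined by at most $d$ of them
\cite[Section~8.1]{Mat02}. Consequently, \emph{every nonempty
intersecting family has one of its own vertices as a common point}. This
observation is used for unions in \cite[Section~2.1]{KS26}.

The following lemma is a variant of the linear programming step of
\cite{AK92}, with a cap on the weights.

\begin{lemma}\label{lem:peel}
There is $c=c(d,s)$ such that the following holds for all integers
$n\ge m\ge c\log(2n)$. Suppose that every $B\subseteq\G$ with
$\omega(B)\le m$ has fewer than $n$ members. Then there is
$H\subseteq\G$ with
\[
 \omega(H)\le m,\qquad
 \tau(\G\setminus H)\le f_d\!\left(\frac{m}{8sn}\right).
\]
\end{lemma}
\begin{proof}
Maximize $\sum_{A\in\G}w_A$ subject to $0\le w_A\le1$ and
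$\sum_{A\ni x}w_A\le m/4$ for all $x\in\RR^d$. There are only finitely
many distinct constraints. We claim that the optimum is less than $2n$.

Otherwise, scale a solution to have total weight $2n$, and form $B$ by
taking each $A$ independently with probability $w_A$. For large $c$ we
have $n\ge4$, so Chebyshev's inequality gives
$\Pr[|B|<n]\le2/n\le1/2$. If $\omega(B)>m$, there is $T\subseteq B$ with
$1\le|T|\le d$ such that a vertex of $T$ lies in at least $m-d$ members
of $B\setminus T$. Fix $T\subseteq\G$ and one of its at most $(sd)^d$
vertices. The number $X$ of members of $B\setminus T$ containing this
vertex is independent of the event $T\subseteq B$, and
$\mathbb E\,2^X\le e^{m/4}$. Also $\sum_T\Pr[T\subseteq B]\le d(2n)^d$.
By Markov's inequality,
\[
 \Pr[\omega(B)>m]\le d(2n)^d(sd)^d\,2^{d-m}e^{m/4}<\tfrac12
\]
when $c$ is large. Hence some $B$ has $|B|\ge n$ and $\omega(B)\le m$,
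contrary to the hypothesis.

Take an optimal $w$ and put $H=\{A:w_A=1\}$, so that
$\omega(H)\le m/4$. A rational optimal solution of the dual program
consists of weights $y_x\ge0$ on finitely many points and $u_A\ge0$ on
the members, with
\[
 u_A+\sum_{x\in A}y_x\ge1\quad(A\in\G),\qquad
 \frac m4\sum_xy_x+\sum_Au_A<2n.
\]
By complementary slackness, $u_A=0$ for $A\notin H$. Every such $A$ has
a piece of $y$-weight at least $1/s$, out of a total weight less than
$8n/m$. A weak $m/(8sn)$-net for the weighted points therefore pierces
$\G\setminus H$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Fix $d,s$ and $\eta>0$, and suppose that $f_d(\eps)=O(\eps^{-r})$ for
some $r\ge1$. Let $p$ be sufficiently large, let
$p\ge q\ge p^{1-1/r+\eta}$, and put $h=\lceil\log^2p\rceil$. For every
$(p,q)$-family $\F$, at least one of the following holds.
\begin{enumerate}
\item $\tau(\F)\le p-q+1$.
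\item There is $S\subseteq\F$ with $|S|<p$ and $\df(S)\le p-q$, such
that any $h$ or fewer members of $\F\setminus S$ contain a common
deepest point of $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\lambda=p-q$. For every $S\subseteq\F$,
\begin{equation}\label{eq:shallow}
 \omega(S)<q\quad\Longrightarrow\quad
 |S|<p\ \text{ and }\ \df(S)\le\lambda.
\end{equation}
The first conclusion is the $(p,q)$-property. For the second, extend $S$
to $p$ members to get $q\le\omega(S)+p-|S|$. Assume that
$\tau(\F)\ge\lambda+2$. Then (\ref{eq:def}) gives, for every
$S\subseteq\F$,
\begin{equation}\label{eq:almostfull}
 \df(S)\ge\tau(S)-1\ge\lambda+1-\tau(\F\setminus S).
\end{equation}

We first bring the deficiency within a constant of $\lambda$. Put
$k=\lceil2/\eta\rceil+1$ and $m=\lfloor q/(2k)\rfloor$. Since
$q\ge p^\eta$, we have $m\ge c\log(2p)$ for large $p$. We construct
$S_0\subseteq\cdots\subseteq S_k\subseteq\F$ with $\omega(S_i)\le im$,
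and integers $n_i\in[m,p]$ for $i<k$, such that
\begin{equation}\label{eq:invariant}
 B\subseteq\F\setminus S_i,\quad\omega(B)\le m
 \quad\Longrightarrow\quad|B|<n_i.
\end{equation}
Start with $S_0=\varnothing$ and $n_0=p$. Given $S_i$ and $n_i$, apply
Lemma~\ref{lem:peel} to $\F\setminus S_i$, and let $S_{i+1}=S_i\cup H$.
For a constant $c_1$ independent of $p$ and $q$,
\begin{equation}\label{eq:contract}
 t_{i+1}:=\tau(\F\setminus S_{i+1})
 \le c_1\Bigl(\frac{n_i}{m}\Bigr)^{r}
 \le c_1n_i\frac{p^{r-1}}{m^r}\le n_ip^{-\eta/2},
\end{equation}
where the last step uses $m^r=\Omega(p^{r-1+r\eta})$. Suppose that
$i+1<k$ and that $B\subseteq\F\setminus S_{i+1}$ has $\omega(B)\le m$.
Then $\omega(S_{i+1}\cup B)\le km<q$. By (\ref{eq:def}),
(\ref{eq:shallow}), and (\ref{eq:almostfull}),
\[
 \df(B)\le\lambda-\df(S_{i+1})\le t_{i+1}-1.
\]
So (\ref{eq:invariant}) is maintained with
$n_{i+1}=\min\{p,\,m+t_{i+1}\}$.

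Once $p^{-\eta/2}\le1/2$, induction using (\ref{eq:contract}) gives
$n_i\le2m+p^{1-i\eta/2}$. Hence $n_{k-1}\le3m$, and the first inequality
in (\ref{eq:contract}) gives $t_k\le3^rc_1$. We have obtained
\[
 \omega(S_k)\le q/2,\qquad\df(S_k)\ge\lambda+1-t_k,\qquad t_k=O(1).
\]

Now start with $S=S_k$. As long as the deficiency of $S$ can be
increased by adding at most $h$ members, add them. After $t_k$ such
steps we would have $\df(S)\ge\lambda+1$ and
$\omega(S)\le q/2+t_kh<q$, contradicting (\ref{eq:shallow}). The process
therefore stops earlier, at a family $S$ to which (\ref{eq:shallow})
applies. For $B\subseteq\F\setminus S$ with $|B|\le h$, we have
$\df(S\cup B)\le\df(S)$, that is, $\omega(S\cup B)\ge\omega(S)+|B|$.
A deepest point of $S\cup B$ is then a deepest point of $S$ and lies in
every member of $B$.
\end{proof}

\subsection{The exact bound}

It remains to turn the second alternative into a measure. Like the
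Kaiser--Rabinovich theorem in \cite{Keller26}, the next lemma passes
from subfamilies of polylogarithmic size to the whole family.

\begin{lemma}\label{lem:measure}
Let $0<\eps<1$, let $S$ and $\R\ne\varnothing$ be families with
$|S|\le p$, and let $h>d$ be an integer with
\begin{equation}\label{eq:hcondition}
 \bigl(s(p+h)\bigr)^d(1-\eps)^{h-d}<1.
\end{equation}
If any $h$ or fewer members of $\R$ contain a common deepest point of
$S$, then some measure $\mu$ supported on deepest points of $S$ has
$\mu(A)\ge1-\eps$ for all $A\in\R$.
\end{lemma}
\begin{proof}
Let $W$ be the finite set of vertices of $S\cup\R$ that are deepest
points of $S$. Any $A_1,\ldots,A_h\in\R$ form an intersecting family
together with some $\omega(S)$ members of $S$. Hence some vertex of
$S\cup\{A_1,\ldots,A_h\}$ belongs to $W\cap A_1\cap\cdots\cap A_h$.

Suppose that no measure on $W$ has the required property. By the minimax
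theorem, there is a distribution on $\R$ under which each point of $W$
lies in a random member with probability less than $1-\eps$. Draw
$A_1,\ldots,A_h$ independently from it. A vertex of
$S\cup\{A_1,\ldots,A_h\}$ is specified by a list of $d$ labels. Each
label names a member of $S$ or an index in $[h]$, together with one of
$s$ pieces. There are at most $(s(p+h))^d$ lists. Fix a list and expose
the at most $d$ sets $A_i$ that it names. If it specifies a point of $W$,
that point lies in all the remaining $A_i$ with probability at most
$(1-\eps)^{h-d}$. By (\ref{eq:hcondition}), with positive probability no
list specifies a point of $W\cap A_1\cap\cdots\cap A_h$. This
contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} is the lower bound. For the upper bound,
let $\F$ be a $(p,q)$-family. Choose $r>\rho_d$ with
$1/\rho_d-1/r\le\eta/2$. By (\ref{eq:rubin}),
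Proposition~\ref{prop:dichotomy} applies with $\eta/2$ in place of
$\eta$. Its first alternative suffices, as $\kappa_d(s)\ge1$. In the
second, put $\R=\F\setminus S$ and $\eps=\eps_0\eps_1$. The family $\R$
is nonempty because $|S|<p$. Since $\eps$ depends only on $d$ and $s$,
condition (\ref{eq:hcondition}) holds for $h=\lceil\log^2p\rceil$ and
large $p$. Lemma~\ref{lem:measure} and Proposition~\ref{prop:transfer}
now give
\[
 \tau(\F)\le\df(S)+\kappa_d(s)\le p-q+\kappa_d(s).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:kappa}}\label{sec:kappa}

One way to force a stabbed color class is to stab every subset of $V$
of size at least $|V|/s$. This is the interval chain problem of Alon,
Kaplan, Nivasch, Sharir, and Smorodinsky \cite{AKNSS08}. After treating
the two linear cases directly, we show by a greedy coloring that one
cannot do much better.

\subsection{The linear cases}

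Theorem~\ref{thm:main} and (\ref{eq:KSlower}) give
$\kappa_d(s)\ge d(s-1)+1$. For the first part of
Theorem~\ref{thm:kappa}, it is therefore enough to exhibit two forcing
collections.

For $d=2$, take $V=[2s+1]$ and the $2s-1$ cuts whose middle interval is
a single element. Every $s$-coloring has a class containing three
elements $a<b<c$, and the cut with middle interval $\{b\}$ stabs it.

For $s=2$, let $V$ consist of consecutive blocks $B_0<\cdots<B_d$, where
$|B_0|=1$ and $|B_j|=d+1$ for $j\ge1$. Take the cut into these blocks
and, for each $j\ge1$, the cut that places the elements of $B_j$ in
distinct intervals. If some $B_j$ with $j\ge1$ is monochromatic, its
own cut stabs the class containing it. Otherwise the color of $B_0$
appears in every block, and the first cut stabs that class. This uses
$d+1$ cuts.

\subsection{From colorings to interval chains}

For $k\ge d$, let $Z_k^{(d)}(n)$ be the least number of $d$-cuts of
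$\{0,\ldots,n\}$ that together stab all subsets of size $k+1$. This is
the function studied in \cite{AKNSS08,BMN11}, in different notation.
There, the subset $x_0<\cdots<x_k$ appears as the chain of intervals
$[x_0+1,x_1],\ldots,[x_{k-1}+1,x_k]$ in $[n]$, and a cut appears as the
tuple $(\min I_1,\ldots,\min I_d)$. The cut stabs the subset exactly when
the entries of the tuple lie in $d$ distinct intervals of the chain.

\begin{lemma}\label{lem:chains}
For all integers $s\ge2$ and $k\ge d$,
\[
 \min\Bigl\{Z_k^{(d)}(\lfloor s/2\rfloor),\ \frac{ks}{2d}\Bigr\}
 \le\kappa_d(s)\le Z_k^{(d)}(ks).
\]
\end{lemma}
\begin{proof}
Every $s$-coloring of $ks+1$ elements has a class of size at least
$k+1$. This proves the upper bound.

For the lower bound, take an $s$-forcing collection of
$\kappa=\kappa_d(s)$ cuts of a set $V$. If two adjacent elements are
separated by no cut, delete one of them. The collection remains forcing,
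since the deleted element can be given the color of its neighbor. We may
thus assume that $|V|\le d\kappa+1$.

Put $n=\lfloor s/2\rfloor$ and suppose that $\kappa<Z_k^{(d)}(n)$. By
restricting the cuts, we see that any $n+1$ elements of $V$ include
$k+1$ that form an unstabbed set. Remove such sets one at a time, giving
each a new color, until at most $n$ elements remain. Give each remaining
element its own color. No class is stabbed, so $|V|/(k+1)+n>s$.
Therefore
\[
 d\kappa+1\ge|V|>\frac{(k+1)s}{2}\ge\frac{ks}{2}+1.\qedhere
\]
\end{proof}

\subsection{Completing the estimates}

We follow the notation of \cite[Section~4.1]{BMN11}. Let $A_1(n)=2n$,
let $A_m(n)$ be the result of applying $A_{m-1}$ to $1$ a total of $n$
times, and put $A(m)=A_m(3)$. The inverse functions are
$\alpha_m(x)=\min\{n:A_m(n)\ge x\}$ and
$\alpha(x)=\min\{m:A(m)\ge x\}$. For large $x$,
\begin{equation}\label{eq:alpha}
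 \alpha_{\alpha(x)+1}(x^2)\le3,\qquad
 \alpha_{\alpha(x)-3}(x)>A(\alpha(x)-2).
\end{equation}
The first inequality holds because
$A(m+1)=A_{m-1}(A(m))\ge2^{A(m)}\ge A(m)^2$ for $m\ge3$. The second is
\cite[Lemma~4.2]{BMN11}. We use the bounds of \cite{AKNSS08} and of
Nivasch's thesis in the form given in \cite{BMN11}.

\begin{ictheorem}[\cite{BMN11}, Theorems 4.3 and 4.4]
Fix $d\ge3$ and put $t=\lfloor d/2\rfloor-1$. There are integer-valued
functions $P_d,Q_d$ and positive constants $c,c',c''$, depending only on
$d$, such that for all sufficiently large $m$ and all $n$,
\[
 Z^{(d)}_{Q_d(m)}(n)\ge c\,n\,\alpha_m(n)-c'n,\qquad
 Z^{(d)}_{P_d(m)}(n)\le c''n\,\alpha_m(n).
\]
Both $P_d(m)$ and $Q_d(m)$ are $\Theta(m)$ for $d=3$. For $d\ge4$, both
have the form $2^{(1+o(1))m^t/t!}$ if $d$ is even, and
$2^{(1+o(1))m^t\log_2m/t!}$ if $d$ is odd.
\end{ictheorem}

Fix $d\ge3$ and let $s$ be large. For the upper bound, take
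$m=\alpha(s)+1$ and $k=P_d(m)$. Then $d\le k\le s$, so
$\alpha_m(ks)\le3$ by (\ref{eq:alpha}). Lemma~\ref{lem:chains} gives
$\kappa_d(s)\le3c''ks$.

For the lower bound, take $n=\lfloor s/2\rfloor$, $m=\alpha(n)-3$, and
$k=Q_d(m)$. By (\ref{eq:alpha}), we have $\alpha_m(n)>A(m+1)$, and
$A(m+1)/Q_d(m)\to\infty$. Hence $Z_k^{(d)}(n)\ge ks$ for large $s$, and
Lemma~\ref{lem:chains} gives $\kappa_d(s)\ge ks/(2d)$. Altogether,
\[
 \frac{s}{2d}\,Q_d\bigl(\alpha(\lfloor s/2\rfloor)-3\bigr)
 \le\kappa_d(s)\le3c''s\,P_d\bigl(\alpha(s)+1\bigr).
\]
Both arguments are $\alpha(s)+O(1)$, which proves the second and third
parts of Theorem~\ref{thm:kappa}.

\appendix
\section{A version of P\'or's theorem for measures}\label{sec:clusters}

Here we prove Lemma~\ref{lem:clusters}. P\'or \cite{Por18} showed that
every long sequence of vectors in general position has a subsequence
whose coordinate ratios, in a suitable basis, grow at least
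geometrically. He used this to settle a conjecture of Bukh, Loh, and
Nivasch \cite{BLN17} on Tverberg partitions. We need the basis to be
determined by a few members of the sequence, so we include a proof of
his theorem in that form. We then pass to measures by fixing every
second point, a device known from positive-fraction Erd\H{o}s--Szekeres
theorems (see \cite{PS98}). Homogeneous subsequences were earlier
combined with interval chains by Bukh and Nivasch \cite{BN17}, in their
work on one-sided approximants.

\subsection{Stretched subsequences}

Let $d\ge1$ and $K=3d$, and write $\hat x=(1,x)\in\RR^{d+1}$. Given
points $a_1,\ldots,a_d$ and $b_1,\ldots,b_d$ in $\RR^d$, define
\[
 \varphi_j(x)=\det(\hat a_1,\ldots,\hat a_j,\hat x,
 \hat b_{j+1},\ldots,\hat b_d)\quad(0\le j\le d),\qquad
 r_j=\frac{\varphi_j}{\varphi_{j-1}}\quad(1\le j\le d).
\]
Call the sequence $a_1,\ldots,a_d,x_1,\ldots,x_L,b_1,\ldots,b_d$
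\emph{stretched} if the numbers $\varphi_j(x_i)$ are nonzero and all
have the same sign, and
\[
 r_j(x_{i+1})\ge Kr_j(x_i)\qquad(1\le i<L,\ 1\le j\le d).
\]

\begin{lemma}\label{lem:stretched}
For all $d,L\ge1$ there is $M$ such that every sequence of $M$ points in
general position in $\RR^d$ has a stretched subsequence of length
$L+2d$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, pass to a long subsequence in which all
$(d+1)$-tuples have the same orientation. After a reflection, all their
determinants are positive. Color each subsequence
$a_1,\ldots,a_d,x,y,b_1,\ldots,b_d$ by the set of indices $j$ for which
$r_j(y)\ge Kr_j(x)$, and pass to a long monochromatic subsequence. It is
enough to show that its color is $[d]$. For this we need only find, for
each $j$, a single tuple with $r_j(y)\ge Kr_j(x)$.

Take the first $j-1$ points as $a_1,\ldots,a_{j-1}$ and the last $d-j$
points as $b_{j+1},\ldots,b_d$, and put
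\[
 [u,v]=\det(\hat a_1,\ldots,\hat a_{j-1},\hat u,\hat v,
 \hat b_{j+1},\ldots,\hat b_d).
\]
Then $r_j(x)=[a_j,x]/[x,b_j]$. Put $n=2K+2$, and choose
$w_0,\ldots,w_{n+1}$ in order among the remaining points, leaving at
least $d$ unused points between consecutive ones. The bracket comes from
an alternating bilinear form on a two-dimensional quotient of
$\RR^{d+1}$, so
\[
 [w_0,w_{n+1}]\,[w_i,w_l]
 =[w_0,w_l]\,[w_i,w_{n+1}]-[w_0,w_i]\,[w_l,w_{n+1}].
\]
Setting $t_i=[w_0,w_i]/[w_i,w_{n+1}]$, we obtain
$[w_i,w_l]=c_ic_l(t_l-t_i)$ for $1\le i<l\le n$, with positive numbers
$c_i$. In particular $t_1<\cdots<t_n$.

For indices $e<g<h<l$ in $[n]$, take $(a_j,x,y,b_j)=(w_e,w_g,w_h,w_l)$,
and complete the tuple with unused points just after $w_e$ and just
before $w_l$. Then
\[
 \frac{r_j(y)}{r_j(x)}
 =\frac{t_h-t_e}{t_g-t_e}\cdot\frac{t_l-t_g}{t_l-t_h},
\]
and both factors exceed $1$. A smallest of the $2K+1$ gaps
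$t_{i+1}-t_i$ has at least $K$ gaps on one side. If they are on its
right, choose $(e,g,h,l)=(i,i+1,n-1,n)$, which makes the first factor at
least $K$. If they are on its left, choose $(e,g,h,l)=(1,2,i,i+1)$,
which makes the second factor at least $K$.
\end{proof}

\subsection{From sequences to clusters}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
We use induction on $d$. For $d=0$, let every $Y_i$ be the one-point
space $\RR^0$. For $d\ge1$, put $L=2N+1$, take $M$ from
Lemma~\ref{lem:stretched}, and put $\xi=1/(2dM^{d+1})$.

If some hyperplane has measure at least $\xi$, condition on it and apply
the induction hypothesis inside it. The resulting subsets of the
hyperplane have $\mu(Y_i)\ge\xi\,\delta(d-1,N)$. Given a $d$-cut, merge
its last two intervals and use the point of the resulting $(d-1)$-cut.

Otherwise, $d+1$ independent samples from $\mu$ are affinely dependent
with probability at most $d\xi$. Hence $M$ independent samples are in
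general position with probability at least $1/2$. By
Lemma~\ref{lem:stretched} and the union bound, a sequence of $L+2d$
independent samples is stretched with probability at least
\[
 \delta'=\frac12\binom{M}{L+2d}^{-1}.
\]
Write its middle $L$ points as $u_0,y_1,u_1,\ldots,y_N,u_N$. Fix all the
points other than the $y_i$ so that the conditional probability is still
at least $\delta'$. The remaining conditions have the form $y_i\in Y_i$,
where $Y_i$ consists of the points $y$ at which every $\varphi_j$ has
the sign of $\varphi_0(u_0)$ and
\begin{equation}\label{eq:Yi}
 Kr_j(u_{i-1})\le r_j(y)\le r_j(u_i)/K\qquad(1\le j\le d).
\end{equation}
Thus $\prod_i\mu(Y_i)\ge\delta'$, and so $\mu(Y_i)\ge\delta'$ for every
$i$. Also, each $r_j(u_i)$ is positive and increases with $i$. Changing
the signs of all the $\varphi_j$ if necessary, we may assume that they
are positive on the $Y_i$.

Let $I_0<\cdots<I_d$ be a cut of $[N]$, and put $m_j=\max I_{j-1}$.
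Define
\[
 \psi_0=\varphi_0,\qquad
 \psi_j=\frac{\varphi_j}{r_1(u_{m_1})\cdots r_j(u_{m_j})}
 \quad(1\le j\le d).
\]
Let $y\in Y_i$ with $i\in I_k$. By (\ref{eq:Yi}), the ratio
$\psi_j(y)/\psi_{j-1}(y)=r_j(y)/r_j(u_{m_j})$ is at least $K$ for
$j\le k$ and at most $1/K$ for $j>k$. Therefore
\begin{equation}\label{eq:dominant}
 0<\psi_j(y)\le\psi_k(y)/K\qquad(j\ne k).
\end{equation}

Let $\Psi$ be the linear map of $\RR^{d+1}$ with
$\Psi\hat x=(\psi_0(x),\ldots,\psi_d(x))$. Choose any points
$v_k\in\bigcup_{i\in I_k}Y_i$, for $0\le k\le d$. By
(\ref{eq:dominant}), the matrix with columns $\Psi\hat v_k/\psi_k(v_k)$
has the form $\mathrm{Id}+E$ with $\|E\|_\infty\le d/K=1/3$. It is
therefore invertible, and so is $\Psi$. Moreover, for the all-ones
vector $\mathbf 1$,
\[
 \bigl\|(\mathrm{Id}+E)^{-1}\mathbf 1-\mathbf 1\bigr\|_\infty
 \le\sum_{l\ge1}3^{-l}=\tfrac12 .
\]
Hence $\Psi^{-1}\mathbf 1$ is a combination of
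$\hat v_0,\ldots,\hat v_d$ with positive coefficients. It is thus a
positive multiple of $\hat z$ for a point
$z\in\conv\{v_0,\ldots,v_d\}$. Since $\Psi$ does not depend on the
choice of the $v_k$, neither does $z$. This proves the lemma with
$\delta(d,N)=\min\{\delta',\,\xi\,\delta(d-1,N)\}$.
\end{proof}

\paragraph{Use of AI.}
The arguments and the text of this paper were produced by an AI system.

\end{document}
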